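\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\title[Anomalous dissipation in forced SQG]{Absence and presence of anomalous dissipation of energy in forced SQG equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
A fluid that is stirred for a long time gives up, on average, as much energy as it receives. According to the theory of turbulence, the share of this loss due to viscosity can remain bounded away from zero as the viscosity is removed \cite{Frisch}. This is anomalous dissipation. Two dimensional models usually contain a second loss mechanism, a fixed damping, and the question is then how strong the damping must be in order to intercept the energy before it reaches the viscous scale. We study this question for the surface quasi-geostrophic (SQG) equation
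\begin{equation}
\pa_t\theta+R^\perp\theta\cdot\na\theta+\gamma\D\theta-\nu\Delta\theta=f,\qquad \D=1+m(\Lambda),
\label{sqg}
\end{equation}
in $\Rr^2$. Here $\Lambda=(-\Delta)^{1/2}$, $R^\perp=\na^\perp\Lambda^{-1}$, the coefficient $\gamma>0$ is fixed, and $m(r)$ is a multiplier such as $r^\alpha$, $0\le\alpha\le1$. The case $\alpha=1$ is critical, $\alpha<1$ is supercritical, and $\alpha=0$ is plain friction. The mean rate of viscous dissipation of the solution with initial data $\theta_0$ is
\[
\epsilon(\nu,f,\theta_0)=\nu\limsup_{T\to\infty}\frac1T\int_0^T\|\na\theta(t)\|_{L^2}^2\,dt.
\]

Constantin, Tarfulea and Vicol \cite{CTV14}, extending a method of \cite{CR}, proved that $\epsilon\to0$ as $\nu\to0$ when $m(r)=r$, $f$ is time independent and $\theta_0,f\in L^1\cap L^\infty$. They left open the cases of friction and of supercritical damping, where the missing step was the energy dissipation balance in the inviscid limit. Friedlander and Suen \cite{FS} recently treated other velocity laws and fractional viscosities on the torus, again with $m(r)=r$ and bounded forces. For the periodic critical equation without viscosity there is a compact attractor \cite{CTV15}, and solutions become bounded and obey the energy equality when $f\in L^p$, $p>2$ \cite{CD}. In the supercritical case there are conditional criteria for the energy equality \cite{Dai}, and the unforced equation is globally regular if the damping is only slightly supercritical, in the sense of a Dini condition \cite{DKSV}. The dissipation of the other quadratic invariant, the $\dot H^{-1/2}$ norm, is a different problem, studied in \cite{DLP,DY}.

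Examples of anomalous dissipation are available for passive scalars \cite{DEIJ,EL,LLT}. Bru\`e and De Lellis \cite{BD} obtained examples for the forced three dimensional Navier-Stokes equations by making one velocity component a passive scalar, and Cheskidov \cite{Ch} did so for long time averages, with time periodic forces that converge strongly as $\nu\to0$. SQG has no passive component: the scalar that is being dissipated generates a velocity of its own size. We know of no earlier example for the deterministic equation (\ref{sqg}).

In this paper we prove results in both directions. We show first (Theorem \ref{absence}) that if
\begin{equation}
\int_1^\infty\frac{m(r)}{r^2}\,dr=\infty,
\label{dini}
\end{equation}
then $\epsilon\to0$ for all $\theta_0\in L^2$ and all time independent $f$ with $\D^{-1/2}f\in L^2$. Condition (\ref{dini}) admits supercritical dampings, for instance $m(r)\simeq r/\log r$. For $m(r)=r$ the class of forces is $H^{-1/2}$, and the conclusion fails in $H^s$ for every $s<-\frac12$. The convergence is uniform in the initial data and over compact sets of time dependent forces.

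We show next (Theorem \ref{presence}) that for every $0\le\alpha<1$, and even when $m(r)\le Cr(\log r)^{-30}$, there are smooth time periodic forces $f^{(\nu)}$, converging strongly in $L^1_tL^2_x$, such that
\[
\lim_{\nu\to0}\epsilon(\nu,f^{(\nu)},0)>0.
\]
The solutions are uniformly bounded, and their inviscid limit violates the energy dissipation balance. In the case of friction the forces converge uniformly in time in every $L^p$, $2\le p<\infty$. If periodicity is given up, one force, independent of $\nu$, produces the anomaly along a sequence of viscosities (Theorem \ref{single}). For time dependent forces, therefore, the critical exponent is exactly the threshold (Theorem \ref{main}). Our examples do depend on time, and they do not settle the question of \cite{CTV14} for time independent bounded forces with $\alpha<1$.

The proof of absence makes no use of statistical solutions or of bounds for $\theta$ in $L^\infty$. We freeze the velocity and split $\theta$ linearly into a bounded part and a part of small energy. The flux of the bounded part is estimated as in \cite{CET,DR} and then averaged over wave numbers.

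The examples rest on one step, which turns a plane wave into a plane wave of larger frequency. A linear shear would do this, but it is too large. We use instead a small sawtooth shear whose jumps displace the wave by a whole number of wavelengths. The force erases the wave in thin strips around the jumps and restores it afterwards. Sawtooth shears were used for passive scalars in \cite{DEIJ,EL,LLT}, and transfers between single Fourier modes in \cite{Row2}. Two difficulties are specific to the active equation. The wave interacts with itself, and it advects the shear. The first effect is weak because the wave stays almost monochromatic; related cancellations for oscillatory SQG fields are exploited in \cite{BSV,CM}. The second effect is of leading order, and we cancel it by correcting the shear.

Section 2 contains the setting and a linear estimate. Absence of anomalous dissipation is proved in section 3. Section 4 is devoted to the step between plane waves, which is iterated in section 5. The single force is built in section 6, and section 7 states the resulting dichotomy and what remains open.

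\section{Forced, Viscous SQG with General Damping}
Throughout, $m$ is a Bernstein function,
\begin{equation}
m(r)=m_0+m_1r+\int_0^\infty(1-e^{-rz})\,d\varpi(z),
\label{bern}
\end{equation}
with $m_0,m_1\ge0$ and $\varpi$ a nonnegative measure with $\int\min(1,z)\,d\varpi<\infty$. This class contains $m=0$ and $m(r)=r^\alpha$, $0\le\alpha\le1$. For $\beta>0$, the measure $z^{-2}(\log(e/z))^{-\beta-1}dz$ on $(0,1)$ gives $m(r)\simeq r(\log r)^{-\beta}$ for large $r$. Because $m$ is nonnegative, nondecreasing and concave,
\begin{equation}
rm'(r)\le m(r),\qquad |m(r)-m(r_0)|\le m(r_0)\frac{|r-r_0|}{r_0}.
\label{conc}
\end{equation}
We write $(\cdot,\cdot)$ for the $L^2$ pairing, $\widehat\phi(\xi)=\int e^{-ix\cdot\xi}\phi\,dx$, $\xi^\perp=(-\xi_2,\xi_1)$, $H^\infty=\bigcap_sH^s$, and $\langle\cdot\rangle$ for the upper limit of the time averages $\frac1T\int_0^T$ as $T\to\infty$. The energy space $V$ and its dual $V'\subset H^{-1/2}$ have the norms
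\[
\|\theta\|_V=\|\D^{1/2}\theta\|_{L^2},\qquad\|f\|_{V'}=\|\D^{-1/2}f\|_{L^2}.
\]
Forces are measured, one unit of time at a time, in
\[
\F=L^2(0,1;V')+L^1(0,1;L^2).
\]
The restrictions of $f(n+\cdot)$ to $(0,1)$, $n=0,1,\dots$, are called the \emph{segments} of $f$.

If $\nu>0$, $\theta_0\in L^2$ and $f\in L^2_{loc}H^{-1}+L^1_{loc}L^2$, then (\ref{sqg}) has a unique solution in $C([0,\infty);L^2)\cap L^2_{loc}H^1$. It obeys
\begin{equation}
\frac12\frac d{dt}\|\theta\|_{L^2}^2+\gamma\|\theta\|_V^2+\nu\|\na\theta\|_{L^2}^2=(f,\theta),
\label{bal}
\end{equation}
and it belongs to $C^\infty_tH^\infty$ if $\theta_0\in H^\infty$ and $f\in C^\infty_tH^\infty$. These facts are proved as for the two dimensional Navier-Stokes equations \cite{Temam}, since $R^\perp$ is bounded in $L^4$ and $\|\theta\|_{L^4}^2\le C\|\theta\|_{L^2}\|\na\theta\|_{L^2}$. Existence, uniqueness and the energy equation hold in the same class for the linear equation
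\begin{equation}
\pa_tv+u\cdot\na v+\gamma\D v-\nu\Delta v=h
\label{lin}
\end{equation}
with divergence-free $u\in L^4_{loc}L^4$, and in particular with $u=R^\perp\theta$.

\begin{prop}\label{linprop}
Let $v$ solve (\ref{lin}) with $\nu>0$ and $v(0)\in L^2$. If all segments of $h$ have norm at most $H$ in $\F$, then
\begin{equation}
\left\langle\gamma\|v\|_V^2+\nu\|\na v\|_{L^2}^2\right\rangle\le CH^2
\label{avg}
\end{equation}
with $C$ depending only on $\gamma$. If $v(0)=0$ and $\|h(t)\|_{L^2}+\|h(t)\|_{L^\infty}\le M$ for all $t$, then $\|v(t)\|_{L^p}\le M/\gamma$ for $p=2,\infty$.
\end{prop}
Write $h=h_1+h_2$ with $\int_n^{n+1}\|h_1\|_{V'}^2dt\le4H^2$ and $\int_n^{n+1}\|h_2\|_{L^2}dt\le2H$ for all $n$. The function $y=\|v\|_{L^2}^2$ satisfies
\begin{equation}
y'+\gamma\|v\|_V^2+2\nu\|\na v\|_{L^2}^2\le\gamma^{-1}\|h_1\|_{V'}^2+2\|h_2\|_{L^2}\sqrt y.
\label{yineq}
\end{equation}
Since $\|v\|_V^2\ge y$,
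\[
y(t)\le e^{-\gamma t}y(0)+CH^2+2\int_0^te^{-\gamma(t-s)}\|h_2(s)\|_{L^2}\sqrt{y(s)}\,ds.
\]
The last term is at most $CH\sup_{[0,t]}\sqrt y$, so $y$ is bounded. Then $Y=\limsup_{t\to\infty}y$ obeys $Y\le CH^2+CH\sqrt Y$, whence $Y\le CH^2$. Averaging (\ref{yineq}) in time gives (\ref{avg}).

The second statement for $p=2$ follows from the energy equation. For $p=\infty$ let $v_+=(v-M/\gamma)_+$. The operator $e^{-z\Lambda}$ is convolution with a probability density, so
\[
(v-e^{-z\Lambda}v,v_+)\ge(v_+-e^{-z\Lambda}v_+,v_+)\ge0.
\]
By (\ref{bern}) and $\Lambda=\lim_{z\to0}z^{-1}(1-e^{-z\Lambda})$, this implies $(m(\Lambda)v,v_+)\ge0$. Also $(\gamma v-h,v_+)\ge0$. Pairing (\ref{lin}) with $v_+$ shows that $\|v_+\|_{L^2}$ does not increase, so $v_+=0$. The same applies to $-v$.

\section{Absence of Anomalous Dissipation}
\begin{thm}\label{absence}
Assume (\ref{dini}) and let $\mathcal K\subset\F$ be compact. Then
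\[
\lim_{\nu\to0}\ \sup_{f,\theta_0}\ \epsilon(\nu,f,\theta_0)=0,
\]
where the supremum is over all $\theta_0\in L^2$ and all $f$ whose segments lie in $\mathcal K$. In particular $\epsilon(\nu,f,\theta_0)\to0$ for every time independent $f\in V'$.
\end{thm}
Fix $\sigma>0$. There are finitely many functions in $C_0^\infty((0,1)\times\Rr^2)$ such that each element of $\mathcal K$ is within distance $\sigma$ of one of them. Thus $f=g+h$, where the segments of $h$ have norm at most $\sigma$, and $g(t)$ is bounded in $H^1\cap L^\infty$ by a constant depending only on $\mathcal K$ and $\sigma$. Below, $C_\sigma$ denotes constants independent of $\nu$, $f$, $\theta_0$ and of the parameters $r$, $r_1$, $r_2$, $T$.

Let $u=R^\perp\theta$, and let $v$ solve (\ref{lin}) with this velocity, with force $g$ and with $v(0)=0$. Then $\theta-v$ solves (\ref{lin}) with force $h$. Proposition \ref{linprop}, applied to $\theta-v$, $v$ and $\theta$, gives
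\begin{equation}
\nu\left\langle\|\na(\theta-v)\|_{L^2}^2\right\rangle\le C\sigma^2,\quad
\sup_t\|v\|_{L^2\cap L^\infty}\le C_\sigma,\quad
\left\langle\|\theta\|_V^2+\|v\|_V^2\right\rangle\le C_\sigma.
\label{split}
\end{equation}

It remains to estimate the dissipation of $v$. Let $J_r$ be convolution with $\varphi_r(x)=r^2\varphi(rx)$, where $\varphi\ge0$ is smooth, even, supported in the unit ball and of integral one. The symbol of $1-J_r$ is nonnegative. Pairing the equation of $v$ with $v-J_rv$ we find
\begin{multline}
\frac12\frac d{dt}(v,v-J_rv)+\gamma(\D v,v-J_rv)+\nu\|\na v\|_{L^2}^2\\
=\nu(\na v,\na J_rv)+(g-J_rg,v)+(u\cdot\na v,J_rv).
\label{high}
\end{multline}
The first two terms on the right are bounded by $C_\sigma(\nu r^2+r^{-1})$. For the third we use the flux identity \cite{DR}
\[
(u\cdot\na v,J_rv)=\frac14\iint\na\varphi_r(x-x')\cdot(u(x)-u(x'))\,(v(x)-v(x'))^2\,dx\,dx'.
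\]
To verify it, expand the square. The pure squares contribute nothing because $\na\cdot u=0$, and the mixed term gives $-(vu,\na J_rv)$ because $\na\varphi_r$ is odd. Put
\[
E_r(\phi)=\|\min(1,\Lambda/r)\phi\|_{L^2}^2.
\]
For $|z|\le1/r$ we have $\|\phi(\cdot+z)-\phi\|_{L^2}^2\le4E_r(\phi)$, and the increments of $u$ and $\theta$ have the same $L^2$ norm. Hence
\[
|(u\cdot\na v,J_rv)|\le Cr\|v\|_{L^\infty}\left(E_r(\theta)+E_r(v)\right).
\]
Integrating (\ref{high}) and discarding nonnegative terms on the left, we obtain, for all $r,T>0$,
\begin{equation}
\frac\nu T\int_0^T\|\na v\|_{L^2}^2dt\le C_\sigma(\nu r^2+r^{-1})+\frac{C_\sigma r}T\int_0^T\left(E_r(\theta)+E_r(v)\right)dt.
\label{eachr}
\end{equation}

The left side does not depend on $r$, so we may average in $r$. By concavity and (\ref{conc}),
\[
\int_0^\infty m'(r)\min\left(1,\frac{|\xi|^2}{r^2}\right)dr\le m(|\xi|)+|\xi|m'(|\xi|)\le2m(|\xi|),
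\]
and therefore $\int_0^\infty m'(r)E_r(\phi)\,dr\le2\|\phi\|_V^2$. On the other hand, by (\ref{dini}),
\[
I(r_1,r_2)=\int_{r_1}^{r_2}\frac{m'(r)}r\,dr\ge\int_{r_1}^{r_2}\frac{m(r)}{r^2}\,dr-\frac{m(r_1)}{r_1}
\]
tends to infinity with $r_2$. We multiply (\ref{eachr}) by $m'(r)/r$, integrate over $[r_1,r_2]$ and let $T\to\infty$. Together with (\ref{split}) this yields
\[
\epsilon(\nu,f,\theta_0)\le C\sigma^2+C_\sigma\left(\nu r_2^2+\frac1{r_1}+\frac1{I(r_1,r_2)}\right).
\]
We let $\nu\to0$, $r_2\to\infty$, $r_1\to\infty$ and $\sigma\to0$, in this order. The theorem is proved.

When $m(r)=r$ we have $V'=H^{-1/2}$, and no larger space $H^s$ will do. Indeed, $\widehat f(\xi)=(1+|\xi|)^{-1/2}$ defines a radial force that lies in $H^s$ for all $s<-\frac12$. The nonlinear term vanishes on radial functions, so the solution with $\theta_0=0$ solves the linear equation and tends to its steady state. With the substitution $z=\nu|\xi|$,
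\[
\epsilon(\nu,f,0)=\frac1{2\pi}\int_0^\infty\frac{z^3\,dz}{(\nu+z)\left(\gamma(\nu+z)+z^2\right)^2}\longrightarrow\frac1{2\pi\gamma}>0.
\]

\section{Transfer of Energy between Plane Waves}
Let $B(\theta,\vartheta)=R^\perp\theta\cdot\na\vartheta$, extended bilinearly to complex functions. For $\nu\ge0$ let
\[
\Gamma_\nu(r)=\gamma(1+m(r))+\nu r^2,\qquad\N_\nu(\theta)=\pa_t\theta+B(\theta,\theta)+\Gamma_\nu(\Lambda)\theta.
\]
Any smooth $\theta$ solves (\ref{sqg}) with $f=\N_\nu(\theta)$, and our task is to keep this force small. From (\ref{conc}), with $z=|r-r_0|/r_0$,
\begin{equation}
|\Gamma_\nu(r)-\Gamma_\nu(r_0)|\le\Gamma_\nu(r_0)(2z+z^2),\qquad\Gamma_\nu(r)\le\Gamma_\nu(r_0)\left(1+\frac{r^2}{r_0^2}\right).
\label{gam}
\end{equation}
Errors are measured in the norm $\|\phi\|_X=\|\widehat\phi\|_{L^1}+\|\widehat\phi\|_{L^2}$. It controls $\|\phi\|_{L^p}$ for $2\le p\le\infty$, it satisfies $\|\phi\psi\|_X\le C\|\phi\|_X\|\psi\|_X$, and $R^\perp$ is bounded in it. The spread of a function $W$ around a wave vector $\kappa\ne0$ is measured by
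\[
[W]_d=\big\||\xi-\kappa|^d\,\widehat W\big\|_{L^1}+\big\||\xi-\kappa|^d\,\widehat W\big\|_{L^2}.
\]
\begin{lemma}\label{mono}
Let $W$ be a complex Schwartz function and $w=\operatorname{Re}W$. Then
\begin{align}
\|B(w,w)\|_X&\le C|\kappa|^{-1}[W]_0[W]_2,\label{self}\\
\|R^\perp W-|\kappa|^{-1}\na^\perp W\|_X&\le C|\kappa|^{-1}[W]_1,\label{riesz}\\
\|(\Gamma_\nu(\Lambda)-\Gamma_\nu(|\kappa|))W\|_X&\le\Gamma_\nu(|\kappa|)\left(2|\kappa|^{-1}[W]_1+|\kappa|^{-2}[W]_2\right).\label{damp}
\end{align}
\end{lemma}
The multiplier in (\ref{riesz}) has modulus $|1-|\xi|/|\kappa||\le|\xi-\kappa|/|\kappa|$, and (\ref{damp}) follows from (\ref{gam}). The symmetrized symbol of $B$ is
\[
\Sigma(\xi,\xi')=\frac12(\xi^\perp\cdot\xi')\left(\frac1{|\xi'|}-\frac1{|\xi|}\right).
\]
Since $|\xi^\perp\cdot\xi'|\le\min(|\xi|,|\xi'|)|\xi-\xi'|$, we have
\[
|\Sigma(\xi,\xi')|\le\frac{|\xi-\xi'|^2}{2\max(|\xi|,|\xi'|)}\le\frac{(|\xi-\kappa|+|\xi'-\kappa|)^2}{|\kappa|}.
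\]
The second inequality is clear if the maximum is at least $|\kappa|/2$. Otherwise the middle expression is at most $|\kappa|$ and the last one is at least $|\kappa|$. Now $|\Sigma|$ is even in each variable and $2|\widehat w(\xi)|\le|\widehat W(\xi)|+|\widehat W(-\xi)|$, so Young's convolution inequality gives (\ref{self}).

We fix real functions $\eta,\widetilde\eta\in C_0^\infty(\Rr^2)$ with $\|\eta\|_{L^2}=1$ and $\widetilde\eta=1$ near the support of $\eta$.
\begin{prop}\label{step}
Let $k\in\Rr^2$, $\lambda=|k|$, and let $N\ge1$ be an integer such that $\tau=N^{3/2}/\lambda\le1$. There are a smooth curve $\kappa(t)$ with $\lambda\le|\kappa|\le\sqrt2\lambda$ and real functions $w,\Theta\in C^\infty([0,\tau];H^\infty)$, all independent of $\nu$, with the following properties.

{\rm(a)} Near $t=0$ we have $\kappa=k$, and near $t=\tau$ we have $\kappa=k+k^\perp$. Near both endpoints $w=\eta\cos(\kappa\cdot x)$ and $\Theta=0$.

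{\rm(b)} $\|w\|_{L^2\cap L^\infty}+\|\Theta\|_{L^2\cap L^\infty}+\lambda^{-1}(\|\na w\|_{L^2}+\|\na\Theta\|_{L^2})\le C$.

{\rm(c)} If $\nu\ge0$, $\tau\Gamma_\nu(\lambda)\le2$, and $0\le A(t)\le1$ solves $\dot A=-\Gamma_\nu(|\kappa|)A$, then
\[
\|\N_\nu(Aw+\Theta)(t)\|_{L^p}\le C\tau^{-1}N^{-\frac1{9p}},\qquad2\le p\le\infty,\quad0\le t\le\tau.
\]
The constant $C$ depends only on $\eta$ and $\widetilde\eta$.
\end{prop}
We use the parameters
\[
\delta=N^{-1/9},\qquad K=\frac\lambda N=\frac{N^{1/2}}\tau,\qquad\mu=\frac K\delta,\qquad U=\frac{\mu}{\tau K^2}=N^{-1/2}\delta^{-1}.
\]
Here $K$ is the frequency of the sawtooth, $\delta$ is the relative width of its jumps, and $U$ bounds its velocity. We note that
\begin{equation}
K\ge1,\qquad U\le1,\qquad\frac\mu\lambda=\frac1{N\delta}\le1,\qquad U\mu=\frac1{\tau\delta^2}.
\label{par}
\end{equation}
Let $0\le b\le1$ be a fixed smooth function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define smooth $2\pi$-periodic functions by
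\[
\chi(y)=b\left(\frac{\pi-|y|}\delta\right),\qquad S(y)=y\,b\left(\frac{2(\pi-|y|)}\delta\right),\qquad|y|\le\pi.
\]
In $[-\pi,\pi]$ we have $S(y)=y$ on the support of $\chi$. For $l\ge1$, the $l$-th derivatives of $\chi$ and $S$ are bounded in $L^1(-\pi,\pi)$ by $C_l\delta^{1-l}$. Since $S$ is odd, it has a periodic primitive $P$ of mean zero. Let $\rho(t)$ and $s(t)$ be fixed smooth functions of $t/\tau$, with values in $[0,1]$, such that $\rho=0$ near $0$ and $\tau$, $\rho=1$ on $[\frac\tau4,\frac{3\tau}4]$, $s=0$ on $[0,\frac\tau3]$ and $s=1$ on $[\frac{2\tau}3,\tau]$.

We define the wave first. For $|y|\le\pi$ let
\[
G(y,t)=a(y,t)e^{iNs(t)y},\qquad a=1-\rho(t)(1-\chi(y)).
\]
The $2\pi$-periodic extension of $G$ is smooth: for $\frac\tau4<t<\frac{3\tau}4$ the factor $a=\chi$ vanishes near $\pm\pi$, while for $t<\frac\tau3$ and $t>\frac{2\tau}3$ the number $Ns$ is an integer. We put
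\[
y=\frac{k^\perp\cdot x}N,\qquad W=\eta(x)e^{ik\cdot x}G(y,t),\qquad w=\operatorname{Re}W,\qquad\kappa=k+s(t)k^\perp.
\]
For the same two reasons, integration by parts in the Fourier coefficients $G_n$ of $G$ produces no boundary terms. Hence $|G_n|\le C_l\delta^{1-l}(1+|n-Ns|)^{-l}$ for $l\ge1$. Now
\[
\widehat W(\xi)=\sum_nG_n\widehat\eta(\xi-\xi_n),\qquad\xi_n=k+\frac nNk^\perp,\qquad|\xi_n-\kappa|=K|n-Ns|.
\]
Taking $l=d+2$, and using $K\ge1$ and the rapid decay of $\widehat\eta$, we obtain
\begin{equation}
[W]_d\le C\delta^{-1}\mu^d,\quad d=0,1,2,\qquad\|\na W\|_X\le C\delta^{-1}\lambda.
\label{wb}
\end{equation}

Next we define the shear,
\[
\phi=K^{-2}\dot s(t)\,\widetilde\eta(x)P(y),\qquad\Theta=\Lambda\phi+|\kappa|^{-1}\Lambda^2\phi.
\]
The second term of $\Theta$ is the correction that accounts for the advection of the shear by the wave. The Fourier coefficients of $P$ satisfy $P_0=0$ and $|P_n|\le C_l\delta^{1-l}|n|^{-l-1}$. Taking $l=d+1$ gives $\|\Lambda^d\phi\|_X\le C_d\tau^{-1}K^{-2}\mu^d$, and a time derivative costs a factor $C/\tau$. Because $\mu\le\lambda$,
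\begin{equation}
\|\Lambda^{d+1}\phi\|_X+\|\Lambda^d\Theta\|_X\le CU\mu^d,\quad d=0,1,2,\qquad\|\pa_t\Theta\|_X\le CU/\tau.
\label{tb}
\end{equation}
Property (a) holds by construction. Property (b) follows from (\ref{par}), (\ref{tb}), $|G|\le1$ and $K|\pa_yG|\le CK(N+\delta^{-1})\le C\lambda$.

In order to prove (c) we write
\begin{align}
\N_\nu(Aw+\Theta)={}&A\operatorname{Re}\left[\pa_tW+B(\Theta,W)+B(W,\Theta)\right]\notag\\
&+A\operatorname{Re}\left[(\Gamma_\nu(\Lambda)-\Gamma_\nu(|\kappa|))W\right]+A^2B(w,w)\label{res}\\
&+\pa_t\Theta+\Gamma_\nu(\Lambda)\Theta+B(\Theta,\Theta).\notag
\end{align}
The choice of $\Theta$ gives $\Lambda^{-1}\Theta-|\kappa|^{-1}\Theta=\phi+|\kappa|^{-2}\Delta\phi$. Using also $\na^\perp W\cdot\na\Theta=-\na^\perp\Theta\cdot\na W$, we arrive at the identity
\[
B(\Theta,W)+B(W,\Theta)=\na^\perp\phi\cdot\na W+Q,
\]
where
\[
Q=|\kappa|^{-2}\na^\perp\Delta\phi\cdot\na W+\left(R^\perp W-|\kappa|^{-1}\na^\perp W\right)\cdot\na\Theta.
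\]
Near the support of $\eta$ we have $\na^\perp\phi=-K^{-2}N^{-1}\dot s\,S(y)k$. Since $k\cdot\na y=0$ and $\lambda^2=K^2N^2$,
\[
\na^\perp\phi\cdot\na W=-iN\dot s\,S(y)W+e^{ik\cdot x}G\,\na^\perp\phi\cdot\na\eta.
\]
When $\dot s\ne0$ we have $a=\chi$, and when $\dot\rho\ne0$ we have $s\in\{0,1\}$. Consequently
\[
\pa_tW=iN\dot s\,S(y)W-\dot\rho\,(1-\chi(y))\,\eta\,e^{i\kappa\cdot x}.
\]
The large terms cancel, leaving
\begin{equation}
\pa_tW+\na^\perp\phi\cdot\na W=-\dot\rho\,(1-\chi(y))\,\eta\,e^{i\kappa\cdot x}+e^{ik\cdot x}G\,\na^\perp\phi\cdot\na\eta.
\label{cancel}
\end{equation}
The first term on the right is bounded by $C/\tau$. It is supported in the intersection of a fixed ball with at most $CK$ strips of width $4\delta/K$, so its $L^p$ norm is at most $C\tau^{-1}\delta^{1/p}$. The second term is supported in the same ball and bounded by $CU$.

The other terms of (\ref{res}) are estimated in $X$ by Lemma \ref{mono}, (\ref{par}), (\ref{wb}) and (\ref{tb}). For the terms containing $\Gamma_\nu$ we use (\ref{gam}) and $\Gamma_\nu(\lambda)\le2/\tau$. We find
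\begin{align*}
\|Q\|_X&\le C\delta^{-1}U\mu^2/\lambda=C\tau^{-1}N^{-1}\delta^{-4},\\
\|(\Gamma_\nu(\Lambda)-\Gamma_\nu(|\kappa|))W\|_X&\le C\tau^{-1}\delta^{-1}\mu/\lambda=C\tau^{-1}N^{-1}\delta^{-2},\\
\|B(w,w)\|_X&\le C\delta^{-2}\mu^2/\lambda=C\tau^{-1}N^{-1/2}\delta^{-4},\\
\|\pa_t\Theta\|_X+\|\Gamma_\nu(\Lambda)\Theta\|_X&\le CU/\tau=C\tau^{-1}N^{-1/2}\delta^{-1},\\
\|B(\Theta,\Theta)\|_X&\le CU^2\mu=C\tau^{-1}N^{-1/2}\delta^{-3}.
\end{align*}
Each of these bounds, and $CU$ as well, is at most $C\tau^{-1}N^{-1/2}\delta^{-4}=C\tau^{-1}\delta^{1/2}$. Since $\delta^{1/2}\le\delta^{1/p}=N^{-1/(9p)}$, this proves (c).

\section{Inviscid Limit and Failure of the Energy Dissipation Balance}
\begin{thm}\label{presence}
Assume that $m(r)\le Cr(\log r)^{-30}$ for $r\ge2$. For all small $\nu>0$ there are $f^{(\nu)},\theta^{(\nu)}\in C^\infty(\Rr;H^\infty)$, of period one in time and vanishing near integer times, that solve (\ref{sqg}) and have the following properties as $\nu\to0$.

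{\rm(a)} The solutions $\theta^{(\nu)}$ are bounded in $L^\infty(\Rr;L^2\cap L^\infty)$ and converge in $L^2(0,1;V)$ to a limit $\theta^{(0)}$.

{\rm(b)} The forces $f^{(\nu)}$ converge in $L^1(0,1;L^2)$ to a limit $f^{(0)}$. If $m(r)\le C(1+r)^\alpha$ with $0\le\alpha<1$, they can be chosen to converge in all the spaces $L^q(0,1;L^p)$ with
\begin{equation}
2\le p<\infty,\qquad1\le q\le\infty,\qquad\alpha\left(1-\frac1q\right)\le\frac{1-\alpha}{14p}.
\label{range}
\end{equation}

{\rm(c)} The limit $\theta^{(0)}$ is a weak solution of (\ref{sqg}) with $\nu=0$ and force $f^{(0)}$, and
\[
\lim_{\nu\to0}\epsilon(\nu,f^{(\nu)},0)=\int_0^1\left[(f^{(0)},\theta^{(0)})-\gamma\|\theta^{(0)}\|_V^2\right]dt=:\epsilon_*>0.
\]
\end{thm}
Let $k_0=(1,0)$ and $k_{j+1}=k_j+k_j^\perp$, so that $\lambda_j=|k_j|=2^{j/2}$. We choose integers $N_j\to\infty$ such that, with $\tau_j=N_j^{3/2}/\lambda_j$,
\begin{equation}
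\sum_j\tau_j(1+m(\lambda_j))<\infty,\qquad\sum_j\tau_j^{\frac1q-1}N_j^{-\frac1{9p}}<\infty
\label{sums}
\end{equation}
for the exponents $p,q$ in (b). In the general case $p=2$ and $q=1$, and we take $N_j=j^{19}$. The terms of the two series are then $O(j^{-3/2})$ and $j^{-19/18}$. If $m(r)\le C(1+r)^\alpha$ we take $N_j=\lceil(j^{-2}\lambda_j^{1-\alpha})^{2/3}\rceil$. Then $\tau_j\simeq j^{-2}\lambda_j^{-\alpha}$ for large $j$, so the first series converges. The terms of the second are at most
\[
Cj^3\lambda_j^{\alpha(1-\frac1q)-\frac{2(1-\alpha)}{27p}},
\]
and the exponent is negative under (\ref{range}) because $\frac2{27}>\frac1{14}$.

Fix $j_0$ such that $\sum_{j\ge j_0}\tau_j\le\frac14$ and $\gamma\tau_j(1+m(\lambda_j))\le1$ for $j\ge j_0$. Let $t_{j_0}=\frac14$ and $t_{j+1}=t_j+\tau_j$. These times increase to some $t_*\le\frac12$. On $[t_j,t_{j+1}]$ we define $\kappa,w,\Theta$ by Proposition \ref{step} with $k=k_j$ and $N=N_j$, and on $[0,\frac14]$ we keep them equal to their values at $t=\frac14$. By part (a) of that proposition they are smooth on $[0,t_*)$ and constant in time near each $t_j$.

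For $\nu>0$ we stop the cascade at the first index $\ell=\ell(\nu)\ge j_0$ with
\begin{equation}
\nu\lambda_\ell^2\tau_\ell\ge1.
\label{stop}
\end{equation}
It exists because $\lambda_j^2\tau_j\ge\lambda_j$, and $\ell\to\infty$ as $\nu\to0$. We take $\nu$ so small that $\ell>j_0$. For $j_0\le j<\ell$ we then have $\tau_j\Gamma_\nu(\lambda_j)\le2$. Let $\kappa^{(\nu)},w^{(\nu)},\Theta^{(\nu)}$ be $\kappa,w,\Theta$ evaluated at time $\min(t,t_\ell)$. Fix $\zeta\in C_0^\infty(0,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[\frac14,\frac34]$, and define on $[0,1]$
\begin{gather*}
A^{(\nu)}(t)=\exp\left(-\int_0^t\Gamma_\nu(|\kappa^{(\nu)}|)\,dt'\right),\\
\theta^{(\nu)}=\zeta A^{(\nu)}w^{(\nu)}+\Theta^{(\nu)},\qquad f^{(\nu)}=\N_\nu(\theta^{(\nu)}).
\end{gather*}
The functions $\theta^{(\nu)}$ and $f^{(\nu)}$ vanish near $0$ and $1$, and we extend them periodically. By uniqueness, $\theta^{(\nu)}$ is the solution of (\ref{sqg}) with force $f^{(\nu)}$ and zero initial data. It is uniformly bounded in $L^2\cap L^\infty$ by Proposition \ref{step}(b). For $\nu=0$ we use the same formulas on $[0,t_*)$, without stopping, and we set $\theta^{(0)}=f^{(0)}=0$ on $[t_*,1]$.

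There are three ranges of time to consider. On a fixed interval $[0,t_j]$, and for $\nu$ small, $\theta^{(\nu)}$ differs from $\theta^{(0)}$ only through the amplitude, and $A^{(\nu)}\to A^{(0)}$ in $C^1[0,t_j]$. Thus $\theta^{(\nu)}\to\theta^{(0)}$ and $f^{(\nu)}\to f^{(0)}$ in $C([0,t_j];H^s)$ for every $s$.

On $[t_j,t_{j+1}]$, for $j<\ell$, or for any $j\ge j_0$ if $\nu=0$, Proposition \ref{step} and the inequality $1+m(|\xi|)\le(1+m(\lambda_j))(1+|\xi|^2/\lambda_j^2)$ give
\begin{equation}
\begin{aligned}
\|f^{(\nu)}\|_{L^q(t_j,t_{j+1};L^p)}&\le C\tau_j^{\frac1q-1}N_j^{-\frac1{9p}},\\
\int_{t_j}^{t_{j+1}}\|\theta^{(\nu)}\|_V^2\,dt&\le C\tau_j(1+m(\lambda_j)).
\end{aligned}
\label{tails}
\end{equation}
These bounds are independent of $\nu$ and summable by (\ref{sums}).

On $[t_\ell,1]$ we have $\theta^{(\nu)}=\zeta A^{(\nu)}w_\ell$ with $w_\ell=\eta\cos(k_\ell\cdot x)$, and
\[
f^{(\nu)}=\dot\zeta A^{(\nu)}w_\ell+\zeta A^{(\nu)}\left(\Gamma_\nu(\Lambda)-\Gamma_\nu(\lambda_\ell)\right)w_\ell+(\zeta A^{(\nu)})^2B(w_\ell,w_\ell).
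\]
By (\ref{stop}), $A^{(\nu)}(t)\le e^{-(t-t_\ell)/\tau_\ell}$. In this range $\dot\zeta\ne0$ only if $t-t_\ell\ge\frac14$. We apply Lemma \ref{mono} with $\kappa=k_\ell$ and $W=\eta e^{ik_\ell\cdot x}$, for which $[W]_d\le C$. Since $\Gamma_\nu(\lambda_\ell)\le3\Gamma_\nu(\lambda_{\ell-1})\le6/\tau_{\ell-1}$, we get
\begin{gather*}
\sup_{[t_\ell,1]}\|f^{(\nu)}\|_X\le C\left(e^{-1/(4\tau_\ell)}+N_{\ell-1}^{-3/2}+\lambda_\ell^{-1}\right),\\
\int_{t_\ell}^1\|\theta^{(\nu)}\|_V^2\,dt\le C\tau_\ell(1+m(\lambda_\ell)).
\end{gather*}
Both right hand sides tend to zero with $\nu$. Splitting $[0,1]$ at $t_j$, and letting first $\nu\to0$ and then $j\to\infty$, we obtain (a) and (b).

The strong convergence allows passage to the limit in the equation, with the nonlinear term written as $\na\cdot(\theta R^\perp\theta)$. Hence $\theta^{(0)}$ is a weak solution. By periodicity and (\ref{bal}),
\[
\epsilon(\nu,f^{(\nu)},0)=\int_0^1\left[(f^{(\nu)},\theta^{(\nu)})-\gamma\|\theta^{(\nu)}\|_V^2\right]dt.
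\]
This converges to $\epsilon_*$. Indeed, the forces converge in $L^1(0,1;L^2)$, while the solutions are bounded in $L^\infty(0,1;L^2)$ and converge in $L^2(0,1;V)$. Finally, $\theta^{(0)}$ is smooth on $[0,t_j]$ and vanishes after $t_*$. Its energy equation on $[0,t_j]$ and the Riemann-Lebesgue lemma give
\[
\epsilon_*=\lim_{j\to\infty}\frac12A^{(0)}(t_j)^2\|\eta\cos(k_j\cdot x)\|_{L^2}^2
=\frac14\exp\left(-2\gamma\int_0^{t_*}(1+m(|\kappa|))\,dt\right).
\]
The integral is finite by (\ref{sums}), so $\epsilon_*>0$ and the proof is complete.

\section{Long Time Averages with a Single Force}
The dependence of the force on $\nu$ can be traded for loss of periodicity. We serve countably many viscosities in turn, a device used for dynamos in \cite{Row1,SV}.
\begin{thm}\label{single}
Under the assumptions of Theorem \ref{presence} there is a force $f\in C^\infty([0,\infty);H^\infty)$, independent of $\nu$, whose segments form a relatively compact set in each of the spaces in Theorem \ref{presence}(b), and such that
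\[
\limsup_{\nu\to0}\epsilon(\nu,f,0)\ge\epsilon_*>0.
\]
\end{thm}
We note first that a smooth solution $\vartheta$ of (\ref{sqg}) with $\nu>0$, unforced after some time, tends to zero in $H^3$. The product rule and the boundedness of $R^\perp$ in $L^4$ give
\[
\|\vartheta R^\perp\vartheta\|_{H^3}\le C\|\vartheta\|_{L^4}\|\vartheta\|_{W^{3,4}}\le C\|\vartheta\|_{L^4}\|\vartheta\|_{H^3}^{1/2}\|\na\vartheta\|_{H^3}^{1/2}.
\]
Once the force is off we therefore have
\[
\frac d{dt}\|\vartheta\|_{H^3}^2+2\gamma\|\vartheta\|_{H^3}^2\le C\nu^{-3}\|\vartheta\|_{L^4}^4\|\vartheta\|_{H^3}^2.
\]
By (\ref{bal}), $\|\vartheta\|_{L^4}^4$ is integrable up to $t=\infty$, and the decay follows from Gronwall's inequality.

Take a sequence of viscosities tending to zero, all admissible in Theorem \ref{presence}, and let $\nu_1,\nu_2,\dots$ be a list in which each of them occurs infinitely often. Let $T_1=1$ and $f=0$ on $[0,1]$. Suppose that $f$ has been defined on $[0,T_j]$, with $T_j$ an integer, and vanishes near integer times. Let $\vartheta$ be the solution with viscosity $\nu_j$, zero initial data, and this force extended by zero. Choose an integer $T_j'>T_j$ such that $\|\vartheta\|_{H^3}\le2^{-j}$ on $[T_j'-1,T_j']$. Let $\psi(t)$ be a translate of a fixed smooth function, equal to $1$ near $T_j'-1$ and to $0$ near $T_j'$. We put $T_{j+1}=(j+1)T_j'$ and
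\[
f=\begin{cases}
0&\text{on }[T_j,T_j'-1],\\
\N_{\nu_j}(\psi\vartheta)=\dot\psi\vartheta+(\psi^2-\psi)B(\vartheta,\vartheta)&\text{on }[T_j'-1,T_j'],\\
f^{(\nu_j)}&\text{on }[T_j',T_{j+1}].
\end{cases}
\]
The solution $\theta$ with viscosity $\nu_j$, force $f$ and zero data equals $\psi\vartheta$ on the middle interval. It therefore vanishes at $T_j'$ and coincides with $\theta^{(\nu_j)}$ on $[T_j',T_{j+1}]$, so that
\[
\frac{\nu_j}{T_{j+1}}\int_0^{T_{j+1}}\|\na\theta\|_{L^2}^2\,dt\ge\frac j{j+1}\,\epsilon(\nu_j,f^{(\nu_j)},0).
\]
Each viscosity $\nu$ of the sequence recurs infinitely often, hence $\epsilon(\nu,f,0)\ge\epsilon(\nu,f^{(\nu)},0)$, and the right side tends to $\epsilon_*$. The segments of $f$ are zero, or members of the convergent sequence $f^{(\nu)}$, or the middle pieces. The $j$-th middle piece has norm at most $C2^{-j}$ in $C_tH^2$. This gives the relative compactness and ends the proof.

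\section{Conclusion}
\begin{thm}\label{main}
Let $\D=1+\Lambda^\alpha$ with $0\le\alpha\le1$. The following are equivalent.

{\rm(i)} $\alpha=1$.

{\rm(ii)} $\lim_{\nu\to0}\epsilon(\nu,f,\theta_0)=0$ for every $\theta_0\in L^2$ and every force $f$ whose segments form a relatively compact set in $L^1(0,1;L^2)$.

{\rm(iii)} $\lim_{\nu\to0}\epsilon(\nu,f^{(\nu)},\theta_0)=0$ for every $\theta_0\in L^2$ and every family of forces $f^{(\nu)}$ of period one that converges in $L^1(0,1;L^2)$ as $\nu\to0$.
\end{thm}
If $\alpha=1$ then (\ref{dini}) holds and Theorem \ref{absence} gives (ii). It also gives (iii), because along any sequence $\nu\to0$ the forces $f^{(\nu)}$ and their limit form a compact subset of $\F$. If $\alpha<1$, then (ii) fails by Theorem \ref{single} and (iii) fails by Theorem \ref{presence}. This proves the theorem.

The same argument applies to $m(r)\simeq r(\log r)^{-\beta}$. Statements (ii) and (iii) are true for $0<\beta\le1$ and false for $\beta\ge30$. The number $30$ has not been optimized, and we do not know whether (\ref{dini}) is necessary.

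The question of \cite{CTV14} for a time independent force in $L^1\cap L^\infty$ and $\alpha<1$ remains open. Theorem \ref{presence} shows that the balance needed there does not follow from the uniform bounds for $\theta$ in $L^2\cap L^\infty$ and in the energy space. In the case of friction it can fail even when the force is periodic and continuous in time with values in every $L^p$, $2\le p<\infty$. A positive answer would have to use properties of the force beyond these. A negative answer would require overcoming two limitations of our construction. The term that erases and restores the wave in (\ref{cancel}) has size $1/\tau$ in $L^\infty$, which excludes $p=\infty$. Also, we prove no stability for the solutions $\theta^{(\nu)}$, and for this reason the force is adapted to the viscosity, either directly or on separate intervals of time.

\end{document}
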